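\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cla}[thm]{Claim}
\numberwithin{equation}{section}

\def\dist{\operatorname{dist}}
\def\supp{\operatorname{supp}}
\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\W{\mathbb{W}}
\def\B{\mathcal{B}}

\begin{document}

\title[Riesz transforms and Wolff potentials]
{Riesz transforms and Wolff potentials:\\ weak type and $L^q$ estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}

This paper compares two functions attached to a measure $\mu$ in $\R^d$ and to a non-integer $s\in(0,d)$. They are the $s$-Riesz transform and the Wolff potential,
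$$R\mu(x)=\int\frac{x-y}{|x-y|^{s+1}}\,d\mu(y),\qquad
\W_p(\mu)(x)=\int_0^\infty\Bigl(\frac{\mu(B(x,r))}{r^s}\Bigr)^p\frac{dr}{r}.$$
For $s<1$ and for $s>d-1$, the functions $R\mu$ and $\W_2(\mu)^{1/2}$ are known to have comparable norms in $L^2(\mu)$. We shall show that their norms are comparable in $L^q(\mu)$ for every $q\in(1,\infty)$, and that a weak type inequality survives at $q=1$. Thus the two functions obey the same inequalities as a martingale and its square function. When $s>d-1$, we prove this for the gradient of the fundamental solution of any smooth uniformly elliptic symmetric stable operator.

\subsection{The Mateu--Prat--Verdera conjecture}
The conjecture asserts that if $\mu$ is non-atomic and the Riesz transform is a bounded operator in $L^2(\mu)$, then
\begin{equation}\label{MPV}
\int_Q\W_p(\chi_Q\mu)\,d\mu\le C\mu(Q)\quad\text{for all cubes }Q,
\end{equation}
with $p=2$. For $s\in(0,1)$ this is the theorem of Mateu, Prat and Verdera \cite{MPV}.

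For $s\in(d-1,d)$, a qualitative version was found by Eiderman, Nazarov and Volberg \cite{ENV}. It was followed by an estimate for a potential of exponential type \cite{JNV}, and by the case of uniformly disconnected supports \cite{RT}. Jaye and Nazarov \cite[Theorem 1.3]{JN} proved (\ref{MPV}) for general measures with some large $p$, by showing that there are no non-trivial reflectionless measures of $s$-dimensional growth. The exponent $p=2$ was reached by Jaye, Nazarov, Reguera and Tolsa \cite{JNRT}. Their Theorem 4.1 gives, in fact, the inequality $\int\W_2(\mu)\,d\mu\le C\int|R\mu|^2d\mu$.

\subsection{Estimates away from $L^2$}
Let $\B$ be the class of non-negative measures that have a bounded, compactly supported density. No constant below depends on the bound for the density or on the size of the support.

\begin{thm}\label{main}
Let $s\in(0,1)\cup(d-1,d)$. For every $\mu\in\B$ and $\lambda>0$,
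\begin{equation}\label{weak}
\mu\bigl\{\W_2(\mu)>\lambda^2\bigr\}\le\frac{C}{\lambda}\int|R\mu|\,d\mu,
\end{equation}
and for every $q\in(1,\infty)$,
\begin{equation}\label{strong}
\frac1{C_q}\int|R\mu|^q\,d\mu\le\int\W_2(\mu)^{q/2}\,d\mu\le C_q\int|R\mu|^q\,d\mu.
\end{equation}
Here $C$ depends on $s$ and $d$, and $C_q$ on $s$, $d$ and $q$.
\end{thm}

The theorem assumes no bound on an operator norm or on a growth constant, and no maximal truncation appears in it. The range of $q$ is optimal. In Section \ref{sharp} we show, for $s\in(d-1,d)$ and $d\ge2$, that \emph{the second inequality in (\ref{strong}) fails for every $q\in(0,1]$}.

\subsection{Anisotropic kernels}
Let $s\in(d-1,d)$, and put $\sigma=d+1-s\in(1,2)$. Given an even, strictly positive function $a\in C^\infty(\mathbb S^{d-1})$, set $J(y)=a(y/|y|)|y|^{-d-\sigma}$ and
$$\mathcal Lf(x)=\frac12\int_{\R^d}\bigl[2f(x)-f(x+y)-f(x-y)\bigr]J(y)\,dy.$$
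We call the gradient of the fundamental solution of $\mathcal L$ a \emph{stable kernel}. A constant $a$ gives a multiple of the Riesz kernel.

\begin{thm}\label{stable}
Let $s\in(d-1,d)$ and let $K$ be a stable kernel. Then (\ref{weak}) and (\ref{strong}) hold with $T\mu=K*\mu$ in place of $R\mu$, with constants that also depend on $a$.
\end{thm}

Singular measures are reached by mollification. Write
$$T_\delta\mu(x)=\int_{|x-y|\ge\delta}K(x-y)\,d\mu(y),\qquad
\mathcal P_\delta\mu(x)=\int\frac{\delta\,d\mu(y)}{(\delta+|x-y|)^{s+1}}.$$

\begin{cor}\label{general}
Let $K$ be a kernel covered by either theorem, and let $\mu$ be any finite measure with compact support. Then, for $\lambda>0$ and $q\in(1,\infty)$,
\begin{align*}
\mu\bigl\{\W_2(\mu)>\lambda^2\bigr\}&\le\frac C\lambda\liminf_{\delta\to0}\int\bigl(|T_\delta\mu|+\mathcal P_\delta\mu\bigr)\,d\mu,\\
\int\W_2(\mu)^{q/2}d\mu&\le C_q\liminf_{\delta\to0}\int\bigl(|T_\delta\mu|+\mathcal P_\delta\mu\bigr)^q\,d\mu.
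\end{align*}
\end{cor}

A point mass shows that $\mathcal P_\delta\mu$ cannot be omitted. This term is bounded if $\mu(B(x,r))\le\Lambda r^s$ for all balls. For such a measure, the case $q=2$ applied to $\chi_Q\mu$ shows that the $L^2(\mu)$ boundedness of $T$ implies (\ref{MPV}) with $p=2$. A non-atomic measure with bounded Riesz transform always has this growth \cite{Dav}, so the corollary contains the theorems of \cite{JN} and \cite{JNRT} quoted above. Our proof uses two general propositions of \cite{JN}, but nothing from \cite{JNRT}, so it also gives a short new route to the exponent $2$.

\subsection{The remaining range}
We do not settle the conjecture for $1<s<d-1$; see \cite{Sur} for a recent account of this problem. (Its counterpart for integer $s$ and Ahlfors--David regular measures is the subject of the preprint \cite{OAI}.) However, our passage from a large exponent to the exponent $2$ works for all $s$, as soon as the \emph{maximal density}
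$$M\mu(x)=\sup_{r>0}\frac{\mu(B(x,r))}{r^s}$$
is under control. This suggests the following question.

\begin{ques}\label{ques}
Let $s\in(1,d-1)$ be non-integer. Is it true that $\|M\mu\|_{L^2(\mu)}\le C\|R\mu\|_{L^2(\mu)}$ for all $\mu\in\B$?
\end{ques}

By Proposition \ref{lower} below, positive answers to this question and to Question 1.2(a) of \cite{JN} would together prove the conjecture.

\section{Preliminaries}

\subsection{General notation}
\begin{itemize}
\item Measures are non-negative unless stated otherwise. We put $\theta_\mu(x,r)=\mu(B(x,r))/r^s$. As in \cite{JN}, $\mu$ is \emph{$\Lambda$-nice} if $M\mu\le\Lambda$ everywhere, and \emph{nice} if this holds for some $\Lambda$. Note that $M\mu\le C\W_2(\mu)^{1/2}$.
\item A \emph{kernel} is an odd, smooth, real vector valued function $K$ on $\R^d\setminus\{0\}$ that is homogeneous of degree $-s$. Constants may depend on $d$, $s$, $K$, and the exponents in play.
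\item If $\mu\in\B$, then $T\mu=K*\mu$ is continuous, vanishes at infinity, and is the uniform limit of $T_\delta\mu$. The functions $M\mu$ and $\W_p(\mu)$ are bounded.
\item We set $N\mu=M\mu+\sup_{\delta>0}|T_\delta\mu|$. The supremum over $\delta$ of the norms of $f\mapsto T_\delta(f\mu)$ in $L^2(\mu)$ is denoted by $\|T\|_\mu$.
\item $\|\cdot\|_q$ is the $L^q(\mu)$ norm, and $\|f\|_{1,\infty}=\sup_\lambda\lambda\mu\{|f|>\lambda\}$.
\item $\mathcal M_\mu$ is the centred Hardy--Littlewood maximal operator with respect to $\mu$. By the Besicovitch covering theorem it is of weak type $(1,1)$, and hence bounded in $L^q(\mu)$ and $L^{q,\infty}(\mu)$ for $q>1$, uniformly in $\mu$.
\item A \emph{cut-off} for a ball $B$ of radius $r$ is a $\frac1r$-Lipschitz function $\varphi$ with $\chi_B\le\varphi\le\chi_{2B}$.
\end{itemize}

\begin{defn}
A number $p\ge2$ is a \emph{Wolff exponent} for $T$ if there is $C>0$ such that $\int\W_p(\mu)\,d\mu\le C\mu(\R^d)$ for all $1$-nice $\mu\in\B$ with $\|T\|_\mu\le1$.
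\end{defn}

\subsection{Non-homogeneous Calder\'on--Zygmund theory}
Let $K$ be any kernel, and let $\omega$ be a finite $1$-nice measure. We shall use three standard facts.
\begin{itemize}
\item[(CZ1)] If $\sup_\delta|T_\delta\omega|\le1$ $\omega$-almost everywhere, then $\|T\|_\omega\le C$. This is a special case of the $T(1)$ theorem \cite{NTV2}, \cite[Chapter 9]{Tol}.
\item[(CZ2)] If $\|T\|_\omega\le1$, then the operators $f\mapsto T_\delta(f\omega)$ are uniformly bounded in $L^r(\omega)$ for each $r\in(1,\infty)$, and $\omega\{|T_\delta\xi|>t\}\le C\|\xi\|/t$ for every finite signed measure $\xi$. See \cite{NTV1}, \cite[Chapter 2]{Tol}.
\item[(CZ3)] If $\W_2(\omega)\le1$ $\omega$-almost everywhere, then $\|T\|_\omega\le C$. See \cite{MPV}, \cite[Appendix A]{JN}.
\end{itemize}

\subsection{Reflectionless measures}
A nice measure $\mu$ is \emph{reflectionless} if
$$\frac12\iint K(x-y)[f(y)g(x)-f(x)g(y)]\,d\mu(x)d\mu(y)+\int T(f\mu)(1-g)\,d\mu=0$$
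whenever $f,g$ are compactly supported Lipschitz functions, $\int f\,d\mu=0$, and $g=1$ near $\supp f$. The notion enters only through the following two results.\footnote{The truncations in \cite{JN} differ from ours by an operator that is dominated by a multiple of $\mathcal M_\mu$ when $\mu$ is nice. Also, an exponent below $2$ may always be raised to $2$.}
\begin{itemize}
\item[(JN1)] If zero is the only nice reflectionless measure, then $T$ has a Wolff exponent \cite[Proposition 3.2]{JN}.
\item[(JN2)] Suppose that $\widehat K$ has no zeros in $\R^d\setminus\{0\}$, and that a non-zero nice reflectionless measure exists. Then there are a nice measure $\mu$ with $\dist(0,\supp\mu)=1$ and a vector $F(0)$ such that the function
$$F(x)=F(0)+\int[K(y-x)-K(y)]\,d\mu(y)$$
satisfies $|F(x)|\le|F(0)|$ for Lebesgue almost every $x$ \cite[Proposition 8.1]{JN}.
\end{itemize}

\subsection{Stable kernels}
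The symbol $\psi(\xi)=\int(1-\cos(\xi\cdot y))J(y)\,dy$ of $\mathcal L$ is even and homogeneous of degree $\sigma$, and is smooth and positive away from $0$. The stable kernel is given by $\widehat K(\xi)=i\xi/\psi(\xi)$, so it is a kernel in our sense. Since $\mathcal LK=\nabla\delta_0$,
\begin{equation}\label{harm}
\int\bigl[2K(y)-K(y+x)-K(y-x)\bigr]J(x)\,dx=0\quad\text{for }y\ne0.
\end{equation}
By homogeneity, the absolute value of the integrand has integral at most $C|y|^{-s-\sigma}$.

Put $\beta=d-s\in(0,1)$, and let $\pi(x)=c(1+|x|)^{-d-\beta}$ have integral one. Splitting the integral at $|x|=|y|/2$, we find that
\begin{equation}\label{tail}
|K*\pi|\le C,\qquad\int|K(y-x)-K(y)|\,\pi(x)\,dx\le\frac C{|y|^{s+\beta}}\quad(y\ne0).
\end{equation}

Fix a non-negative $\phi\in C_0^\infty(\R^d)$ with $\phi=1$ on $B(0,1)$, and define the vector field $\zeta$ by $\widehat\zeta=-\overline{\widehat K}\,\widehat\phi/|\widehat K|^2$. The factor multiplying $\widehat\phi$ is smooth away from $0$ and homogeneous of degree $\beta$. Hence
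\begin{equation}\label{zeta}
|\zeta|\le C_0\pi,\qquad\int\zeta\,dx=0,\qquad\int K(x-y)\cdot\zeta(x)\,dx=\phi(y),
\end{equation}
with some $C_0\ge1$. Rescale the last identity and integrate it against $\nu\in\B$. With $\pi_{z,r}(x)=r^{-d}\pi(\frac{x-z}r)$, this gives
\begin{equation}\label{dens}
\theta_\nu(z,r)\le C_0\int|T\nu|\,\pi_{z,r}\,dx.
\end{equation}

\section{Main Results}

The heart of the paper is the following bound for the maximal density.

\begin{prop}\label{maximal}
Let $K$ be a stable kernel. There are $\kappa,C>0$ such that, for all $\mu\in\B$ and $\lambda>0$,
$$\lambda\,\mu\{M\mu>\lambda\}\le C\int\bigl(|T\mu|-\kappa\lambda\bigr)_+\,d\mu.$$
\end{prop}

The next statement extends \cite[Proposition 3.3]{JN}, and its proof follows theirs.

\begin{prop}\label{rigid}
A stable kernel has no non-zero nice reflectionless measure.
\end{prop}

The last two propositions are valid for every kernel and every $s\in(0,d)$.

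\begin{prop}\label{extrap}
If $p$ is a Wolff exponent for $T$, then for all $\mu\in\B$ and $q\in(1,\infty)$,
$$\|\W_p(\mu)^{1/p}\|_q\le C\|N\mu\|_q,\qquad\|\W_p(\mu)^{1/p}\|_{1,\infty}\le C\|N\mu\|_{1,\infty}.$$
\end{prop}

\begin{prop}\label{lower}
Suppose that $T$ has a Wolff exponent, and that $\|M\mu\|_2\le C\|T\mu\|_2$ for all $\mu\in\B$. Then
$$\int\W_2(\mu)\,d\mu\le C\int|T\mu|^2d\mu\quad\text{for all }\mu\in\B.$$
In particular, $2$ is a Wolff exponent for $T$.
\end{prop}

\section{An overview of the proof of Theorem \ref{stable}}

Let us assume the four propositions and finish the proof. In Section \ref{cotlarsec} we show that, for every kernel, every $\mu\in\B$ and every $q\in(1,\infty)$,
\begin{equation}\label{cotlar}
\begin{split}
\|N\mu\|_q&\le C\bigl(\|T\mu\|_q+\|M\mu\|_q\bigr),\\
\|N\mu\|_{1,\infty}&\le C\bigl(\|T\mu\|_1+\|M\mu\|_{1,\infty}\bigr).
\end{split}
\end{equation}

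Let $K$ be stable. Proposition \ref{maximal} gives $\|M\mu\|_{1,\infty}\le C\|T\mu\|_1$. Integrating it against $\lambda^{q-2}d\lambda$ gives $\|M\mu\|_q\le C\|T\mu\|_q$ for $q>1$. Therefore
\begin{equation}\label{NbyT}
\|N\mu\|_q\le C\|T\mu\|_q,\qquad\|N\mu\|_{1,\infty}\le C\|T\mu\|_1.
\end{equation}
By Proposition \ref{rigid} and (JN1), $T$ has a Wolff exponent, and Proposition \ref{lower} lowers it to $2$. Now Proposition \ref{extrap} with $p=2$, combined with (\ref{NbyT}), yields (\ref{weak}) and the second inequality in (\ref{strong}). The first inequality in (\ref{strong}) holds for all kernels, and is proved in Appendix \ref{upper}.

This proves Theorem \ref{stable}, and with it Theorem \ref{main} for $s>d-1$. The case $s<1$ is simpler, and is treated in Section \ref{smalls}.

\begin{proof}[Proof of Corollary \ref{general}]
Let $\rho_\delta$ be the indicator of $B(0,\delta)$, normalized to have integral one. For $|w|<\delta$ and all $v$,
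\begin{equation}\label{moll}
\bigl|(K*\rho_\delta)(v+w)-K(v)\chi_{\{|v|\ge\delta\}}\bigr|\le\frac{C\delta}{(\delta+|v|)^{s+1}}.
\end{equation}
So $\mu_\delta=\mu*\rho_\delta\in\B$ satisfies $|T\mu_\delta(x+w)|\le|T_\delta\mu(x)|+C\mathcal P_\delta\mu(x)$. Moreover
\begin{equation}\label{mollball}
\mu_\delta(B(x+w,3r))\ge\mu(B(x,r))\quad\text{for }r\ge\delta,
\end{equation}
whence $\W_2(\mu_\delta)(x+w)\ge9^{-s}\int_\delta^\infty\theta_\mu(x,r)^2\frac{dr}r$. Since $\mu_\delta$ is the image of $d\mu(x)\rho_\delta(w)dw$ under $(x,w)\mapsto x+w$, it suffices to apply the theorems to $\mu_\delta$ and use monotone convergence.
\end{proof}

\section{A Cotlar inequality without a growth condition}\label{cotlarsec}

In this section $K$ is any kernel. Put $\tau=\frac d{d+1}$, so that $s(1-\tau)<1$. The point of the next lemma is that the maximal density enters the error term with a power less than one. The gain comes from Hedberg's splitting argument \cite{Hed}.

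\begin{lem}\label{local}
Let $\nu\in\B$, and let $\varphi$ be a cut-off for $B=B(z,r)$. Put $A=\sup_{t\ge r}\theta_\nu(z,t)$ and $c_B=T_{4r}\nu(z)$. Then
\begin{equation}\label{loc1}
\bigl|T(\varphi\nu)-\varphi\,(T\nu-c_B)\bigr|\le CA^{1-\tau}(M\nu)^\tau\quad\text{on }3B,
\end{equation}
and
\begin{equation}\label{loc2}
\nu(B)\,|c_B|\le\int_{2B}\bigl[|T\nu|+CA^{1-\tau}(M\nu)^\tau\bigr]d\nu.
\end{equation}
\end{lem}

\begin{proof}
At $y\in3B$, the difference in (\ref{loc1}) equals
$$\int_{4B}K(y-x)[\varphi(x)-\varphi(y)]\,d\nu(x)-\varphi(y)\int_{(4B)^c}[K(y-x)-K(z-x)]\,d\nu(x).$$
The second term has modulus at most $CA$, and $A\le4^sM\nu(y)$. The first is bounded by $C\sum_{j\ge0}2^{-j}\theta_\nu(y,7r2^{-j})$. The $j$-th density here is at most $\min(C2^{js}A,M\nu(y))$, and so at most $C(2^{js}A)^{1-\tau}M\nu(y)^\tau$. Summation gives (\ref{loc1}).

As $K$ is odd, $\int\varphi\,T(\varphi\nu)\,d\nu=0$. Integrating the difference in (\ref{loc1}) against $\varphi\,d\nu$ therefore gives (\ref{loc2}).
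\end{proof}

\begin{lem}
If $\mu\in\B$, then on $\supp\mu$,
$$N\mu\le C\Bigl[M\mu+\mathcal M_\mu(T\mu)+\bigl(\mathcal M_\mu[(M\mu)^\tau]\bigr)^{1/\tau}\Bigr].$$
\end{lem}

\begin{proof}
Fix $z\in\supp\mu$ and $\delta>0$. As in \cite{NTV1}, we move to the first doubling scale. Let $k\ge0$ be least such that $r=4^k\delta$ satisfies $\mu(B(z,4r))\le4^d\mu(B(z,r))$, and put $B=B(z,r)$. For $0\le j<k$ we have $\theta_\mu(z,4^{j+1}\delta)>4^{d-s}\theta_\mu(z,4^j\delta)$. Thus
$$|T_\delta\mu(z)-c_B|\le C\sum_{j=1}^{k+1}\theta_\mu(z,4^j\delta)\le CM\mu(z).$$
Since $\mu(2B)\le4^d\mu(B)$, the estimate (\ref{loc2}) shows that
$$|c_B|\le C\mathcal M_\mu(T\mu)(z)+CM\mu(z)^{1-\tau}\mathcal M_\mu[(M\mu)^\tau](z).$$
Young's inequality completes the proof.
\end{proof}

The operator $\mathcal M_\mu$ is of weak type $(1,1)$ and is bounded in $L^q(\mu)$, $L^{q/\tau}(\mu)$ and $L^{1/\tau,\infty}(\mu)$. So the lemma implies (\ref{cotlar}).

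\section{An extremal measure: the proof of Proposition \ref{maximal}}

We shall minimize a functional over the measures lying below $\mu$, and extend the resulting variational inequality off the support by the maximum principle. This device is due to Eiderman, Nazarov and Volberg \cite{ENV}, and is used in \cite{RT,JNRT} as well. Here it has to be run with only $L^1$ information about $T\mu$, and with no bound on the density. Lemma \ref{local} and a suitable choice of the level $\lambda$ make this possible.

\subsection{The level and the balls}
Assume that $\mu\{M\mu>\lambda\}>0$. Since $M\mu$ is bounded, there is $\lambda_0\ge\lambda$ such that
$$t\,\mu\{M\mu>t\}\le2\lambda_0\,\mu\{M\mu>\lambda_0\}\quad\text{for all }t\ge\lambda.$$
The right hand side of the proposition is non-increasing in $\lambda$, so it is enough to treat the level $\lambda_0$. After dividing $\mu$ by $\lambda_0$, we may take $\lambda_0=1$.

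If $M\mu(x)>1$, let $r(x)$ be the largest $r$ with $\theta_\mu(x,r)=1$. Apply the Vitali covering lemma to the balls $B(x,4r(x))$. It produces balls $B_i=B(x_i,r_i)$, $r_i=r(x_i)$, such that the $4B_i$ are disjoint, the $20B_i$ cover $\{M\mu>1\}$, and
\begin{equation}\label{balls}
\mu(B_i)=r_i^s,\qquad\mu(B(x_i,t))\le t^s\ \text{ for }t\ge r_i.
\end{equation}
In particular $\mu\{M\mu>1\}\le20^s\sum_ir_i^s<\infty$. Keep finitely many of the balls, carrying at least half of this sum. Let $E$ be their union, and put $m=\mu(E)$. By the choice of the level,
\begin{equation}\label{apriori}
\mu\{M\mu>t\}\le\frac{Cm}t\quad\text{for }t\ge1.
\end{equation}

Set $\kappa=\frac1{24C_0}$, with $C_0$ as in (\ref{dens}), and
$$V(\xi)=\int_0^{|\xi|}\min\bigl(1,(\tfrac t\kappa-1)_+\bigr)\,dt.$$
This function is non-negative, convex and $C^1$, and $|\xi|-2\kappa\le V(\xi)\le(|\xi|-\kappa)_+$. By (\ref{apriori}) with $t=1$, the proposition will follow if we show that the assumption
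\begin{equation}\label{contra}
\int V(T\mu)\,d\mu\le\frac{\eps m}2
\end{equation}
is contradictory when $\eps\in(0,\kappa/4)$ is small enough in terms of $d$, $s$ and $K$.

\subsection{The extremal problem}
Among the measures $\nu=f\mu$ with $0\le f\le1$, minimize
$$I(\nu)=\int V(T\nu)\,d\nu-\eps\,\nu(E).$$
If $f_k\to f$ weak-$*$ in $L^\infty(\mu)$, then $T(f_k\mu)\to T(f\mu)$ pointwise and boundedly, and so $I(f_k\mu)\to I(f\mu)$. Hence a minimizer $\nu$ exists. From $I(\nu)\le I(\mu)\le-\eps m/2$ we get
\begin{equation}\label{mass}
\nu(E)\ge m/2.
\end{equation}
Define
$$X=\nabla V(T\nu),\qquad h(y)=\int K(y-x)\cdot X(x)\,d\nu(x).$$
Then $|X|\le1$ and $X\cdot T\nu=|X||T\nu|\ge\kappa|X|$. For every finite measure $\omega$ with bounded density,
\begin{equation}\label{dual}
\int h\,d\omega=-\int X\cdot T\omega\,d\nu.
\end{equation}

For a Borel set $S$, the right derivative of $t\mapsto I((1-t\chi_S)\nu)$ at $0$ is non-negative. By (\ref{dual}) it equals $-\int_S[V(T\nu)-h-\eps\chi_E]\,d\nu$. Consequently
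\begin{equation}\label{EL}
V(T\nu)-h\le\eps\chi_E\quad\nu\text{-almost everywhere}.
\end{equation}
Integrating against $\nu$, and using (\ref{dual}) again, we obtain
\begin{equation}\label{small}
\int V(T\nu)\,d\nu+\int|X||T\nu|\,d\nu\le\eps m,\qquad\int|X|\,d\nu\le\frac{\eps m}\kappa.
\end{equation}

\begin{cla}\label{maxpr}
$|T\nu|\le h+3\kappa$ everywhere in $\R^d$.
\end{cla}

\begin{proof}
It suffices to show that $G=V(T\nu)-h\le\eps$. The function $G$ is continuous and vanishes at infinity, and $G\le\eps$ on $\supp\nu$ by (\ref{EL}). If $\sup G>\eps$, then $G$ attains its maximum at some $x_0\notin\supp\nu$. Put
$$U(y)=X(x_0)\cdot T\nu(y)-h(y)=\int K(y-x)\cdot[X(x_0)-X(x)]\,d\nu(x).$$
By (\ref{harm}) and Fubini's theorem, $\mathcal LU(x_0)=0$. By the convexity of $V$, however, $U(y)-U(x_0)\le G(y)-G(x_0)$. The right hand side is non-positive, and is negative for large $y$. So $\mathcal LU(x_0)>0$, which is impossible.
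\end{proof}

\subsection{Spreading out the mass in the balls}
Call $i$ \emph{good} if $\nu(B_i)\ge r_i^s/4$. From now on, sums over $i$ run through the good indices only. By (\ref{mass}), $\sum_i\nu(B_i)\ge m/4$.

Let $\varphi_i$ be a cut-off for $B_i$. Put $m_i=\int\varphi_i\,d\nu\le2^sr_i^s$, $\pi_i=\pi_{x_i,r_i}$, and
$$\widetilde\nu=\Bigl(1-\sum_i\varphi_i\Bigr)\nu+\sum_im_i\pi_i\,dx.$$

For good $i$, (\ref{dens}) and Claim \ref{maxpr} give $\frac14\le C_0\bigl(3\kappa+\int h\pi_i\,dx\bigr)$. That is, $\int h\pi_i\,dx\ge3\kappa$. Also $h\ge-\eps\chi_E$ $\nu$-almost everywhere, by (\ref{EL}). Using (\ref{dual}), we conclude that
\begin{equation}\label{big}
\int|X||T\widetilde\nu|\,d\nu\ge\int h\,d\widetilde\nu\ge\frac{3\kappa m}4-\eps m\ge\frac{\kappa m}2.
\end{equation}
It remains to see that the left hand side is small. Fix $u>1$ with $u\tau<1$.

\begin{cla}\label{pointw}
There is a function $\Upsilon\ge0$ with $\int\Upsilon^u\,d\mu\le Cm$ such that
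$$|T\widetilde\nu|\le2|T\nu|+C\sum_i\frac{\chi_{3B_i}}{r_i^s}\int_{2B_i}V(T\nu)\,d\nu+C\Upsilon.$$
\end{cla}

\begin{proof}
Write $T\widetilde\nu=T\nu+\sum_ig_i$, where $g_i=m_iK*\pi_i-T(\varphi_i\nu)$.

For $y\notin3B_i$, compare both terms of $g_i(y)$ with $m_iK(y-x_i)$. By (\ref{tail}) and the smoothness of $K$,
$$|g_i(y)|\le Ck_i(y),\quad\text{where }k_i(y)=\Bigl(\frac{r_i}{r_i+|y-x_i|}\Bigr)^{s+\beta}.$$

On $3B_i$ we have $|m_iK*\pi_i|\le C$. To the other term we apply Lemma \ref{local}, in which $A\le1$ by (\ref{balls}). Put $H=1+(M\mu)^\tau$. As $i$ is good and $|T\nu|\le V(T\nu)+1$, the estimates (\ref{loc1}) and (\ref{loc2}) yield
$$|g_i|\le|T\nu|+CH+\frac C{r_i^s}\int_{2B_i}[V(T\nu)+H]\,d\nu\quad\text{on }3B_i.$$
The balls $3B_i$ are disjoint, so the pointwise bound holds with
$$\Upsilon=\sum_i\chi_{3B_i}\Bigl(H+\frac1{r_i^s}\int_{2B_i}H\,d\mu\Bigr)+\sum_ik_i.$$

Since $\mu(3B_i)\le3^sr_i^s$, H\"older's inequality and (\ref{apriori}) bound the integral of the $u$-th power of the first sum by
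$$C\int_{\bigcup_i3B_i}H^u\,d\mu\le Cm+Cm\int_1^\infty t^{u\tau-2}\,dt\le Cm.$$
For the second sum we use duality. Let $g\ge0$ and $x\in B_i$. By (\ref{balls}), $\mu(B(x,2^{j+1}r_i))\le(2^{j+2}r_i)^s$ for $j\ge0$. Hence
$$\int k_ig\,d\mu\le C\sum_{j\ge0}2^{-j(s+\beta)}\int_{B(x,2^{j+1}r_i)}g\,d\mu\le C\mu(B_i)\,\mathcal M_\mu g(x).$$
It follows that $\int g\sum_ik_i\,d\mu\le C\int_E\mathcal M_\mu g\,d\mu\le Cm^{1/u}\|g\|_{u'}$.
\end{proof}

Multiply the inequality of Claim \ref{pointw} by $|X|\le1$ and integrate against $\nu$. By (\ref{small}) and H\"older's inequality,
$$\int|X||T\widetilde\nu|\,d\nu\le C\eps m+C(\eps/\kappa)^{1/u'}m.$$
For small $\eps$ this contradicts (\ref{big}). Proposition \ref{maximal} is proved.

\section{The proof of Proposition \ref{rigid}}

Suppose that the proposition is false, and take $\mu$ and $F$ from (JN2). The function $|y|^{-s-\sigma}$ is $\mu$-integrable, so we may integrate (\ref{harm}) against $\mu$ to get
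$$\int[2F(0)-F(x)-F(-x)]J(x)\,dx=0.$$
Take the scalar product with $F(0)$. Since $|F|\le|F(0)|$ and $J>0$, we find that $F=F(0)$ almost everywhere. But then, by (\ref{zeta}),
$$0=\int\zeta(x/2)\cdot[F(0)-F(x)]\,dx=2^{d-s}\int\phi(y/2)\,d\mu(y),$$
where (\ref{tail}) justifies the change in the order of integration. Thus $\mu(B(0,2))=0$, although $\dist(0,\supp\mu)=1$. This contradiction proves the proposition.

\section{The proof of Proposition \ref{extrap}}

We shall prove a good-$\lambda$ inequality in the manner of Burkholder and Gundy \cite{BG}. It rests on the following lemma, which belongs to the theory of suppressed kernels of Nazarov, Treil and Volberg \cite{NTV3}. A short derivation from (CZ1) is given in Appendix \ref{suppress}.

\begin{lem}\label{goodset}
Let $\mu\in\B$, $t>0$, $G=\{N\mu\le t\}$, and $\nu=\chi_G\mu$. Then $\nu$ is $2^st$-nice and $\|T\|_\nu\le Ct$.
\end{lem}

For a lattice $\mathcal D$ of half-open dyadic cubes, put $D_\mu(Q)=\mu(Q)/\ell(Q)^s$ and
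$$U_{\mathcal D}(x)=\sum_{Q\in\mathcal D:\,x\in Q}D_\mu(Q)^p.$$
Clearly $U_{\mathcal D}\le C\W_p(\mu)$. Conversely, there are $3^d$ lattices such that every ball lies in a cube of comparable size from one of them, and $\W_p(\mu)$ is at most a constant times the sum of the corresponding functions $U_{\mathcal D}$. So it suffices to estimate $U=U_{\mathcal D}$ for one lattice. We claim that, for all $\lambda,\gamma>0$,
\begin{equation}\label{goodl}
\mu\{U>2\lambda^p\}\le3\mu\{N\mu>\gamma\lambda\}+C\gamma^p\mu\{U>\lambda^p\}.
\end{equation}

Let $G$ and $\nu$ be as in Lemma \ref{goodset}, with $t=\gamma\lambda$. For $P\in\mathcal D$, the definition of a Wolff exponent applies to $(C\gamma\lambda)^{-1}\chi_P\nu$, and gives
\begin{equation}\label{carl}
\sum_{Q\subseteq P}D_\nu(Q)^p\nu(Q)\le C(\gamma\lambda)^p\nu(P).
\end{equation}
Let $\Omega$ be the union of the cubes $Q\in\mathcal D$ with $\nu(Q)<\mu(Q)/2$. The dyadic maximal theorem shows that $\mu(\Omega)\le2\mu(G^c)$.

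The set $\{U>\lambda^p\}$ is the disjoint union of the maximal cubes $P$ with $\sum_{Q\supseteq P}D_\mu(Q)^p>\lambda^p$. Let $P$ be such a cube, and suppose that $x\in(P\cap G)\setminus\Omega$ and $U(x)>2\lambda^p$. Then
$$\sum_{Q:\,x\in Q\subseteq P}D_\nu(Q)^p\ge2^{-p}\sum_{Q:\,x\in Q\subseteq P}D_\mu(Q)^p>2^{-p}\lambda^p.$$
By (\ref{carl}) and Chebyshev's inequality, these points $x$ form a set of $\mu$-measure at most $C\gamma^p\mu(P)$. Summing over $P$ proves (\ref{goodl}).

Now either integrate (\ref{goodl}) against $\lambda^{q-1}d\lambda$, or multiply it by $\lambda$ and take the supremum. Since $U$ is bounded and $\mu$ is finite, the last term can be absorbed when $\gamma$ is small. This proves the proposition.

\section{Lowering the exponent: the proof of Proposition \ref{lower}}\label{lowersec}

Let $p$ be a Wolff exponent. Proposition \ref{extrap}, the estimate (\ref{cotlar}) and the hypothesis on $M$ give
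\begin{equation}\label{start}
\int\W_p(\nu)^{2/p}\,d\nu\le C\int|T\nu|^2\,d\nu\quad\text{for all }\nu\in\B.
\end{equation}
We shall apply this to each block of $n$ consecutive scales of $\mu$. Cutting out a block produces errors only at its two ends, whereas the left hand side gains a factor $n^{2/p}$ from its interior. No constant in this section depends on $n$.

\subsection{Blocks of scales}
Let $\eta$ be a smooth radial function with $\chi_{B(0,1/2)}\le\eta\le\chi_{B(0,1)}$. For $j\in\mathbb Z$, put
$$K_j(x)=K(x)[\eta(2^{-j}x)-\eta(2^{1-j}x)],\quad\Delta_j=K_j*\mu,\quad\theta_j=\theta_\mu(\cdot,2^j).$$
Then $|\Delta_j|\le C\theta_j$, and $T\mu=\sum_j\Delta_j$ with absolute and uniform convergence. Moreover
\begin{equation}\label{lip}
|\Delta_k(x)-\Delta_k(y)|\le C2^{i-k}\theta_{k+1}(x)\quad\text{if }|x-y|\le2^i\le2^k.
\end{equation}
The quantity $\mathcal E=\sum_j\|\theta_j\|_2^2$ is finite, and comparable to $\int\W_2(\mu)\,d\mu$.

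For $i\le k$, the oddness of $K_i$ and (\ref{lip}) show that
\begin{align*}
\Bigl|\int\Delta_i\cdot\Delta_k\,d\mu\Bigr|&=\frac12\Bigl|\iint K_i(x-y)\cdot[\Delta_k(x)-\Delta_k(y)]\,d\mu(x)d\mu(y)\Bigr|\\
&\le C2^{i-k}\|\theta_i\|_2\|\theta_{k+1}\|_2.
\end{align*}
Put $Z_j=\sum_{j<i\le j+n}\Delta_i$. A pair $i,k$ lies in exactly $n-\min(n,|i-k|)$ of these blocks. Therefore
\begin{equation}\label{blocks}
\sum_j\|Z_j\|_2^2\le n\|T\mu\|_2^2+\sum_{i,k}|i-k|\Bigl|\int\Delta_i\cdot\Delta_k\,d\mu\Bigr|\le n\|T\mu\|_2^2+C\mathcal E.
\end{equation}

\subsection{The estimate for one block}
Write $\widetilde\theta_j=\sum_i2^{-|i-j|}\theta_i$, so that $\sum_j\|\widetilde\theta_j\|_2^2\le9\mathcal E$.

\begin{lem}\label{oneblock}
For every $j\in\mathbb Z$,
$$n^{\frac2p-1}\sum_{j\le i<j+n}\|\theta_i\|_2^2\le C\bigl(\|Z_j\|_2^2+\|\widetilde\theta_j\|_2^2+\|\widetilde\theta_{j+n}\|_2^2\bigr).$$
\end{lem}

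\begin{proof}
Let $\varphi$ be a cut-off for $B=B(z,2^{j+n})$. With $\rho_\delta$ as in (\ref{moll}), set $\nu=(\varphi\mu)*\rho_{2^j}$. Let $x\in2B$ and $|w|<2^j$. By (\ref{moll}),
$$\Bigl|T\nu(x+w)-\sum_{i>j}K_i*(\varphi\mu)(x)\Bigr|\le C\widetilde\theta_j(x).$$
For $j<i\le j+n$, the $i$-th term differs from $\varphi(x)\Delta_i(x)$ by at most $C2^{i-j-n}\theta_i(x)$. For $i>j+n$, it has modulus at most $C2^{-is}\mu(B(x,2^{j+n+2}))$. Hence
$$|T\nu(x+w)|\le|Z_j(x)|+C\widetilde\theta_j(x)+C\widetilde\theta_{j+n}(x).$$

If $x\in\frac12B$, then (\ref{mollball}), applied to $\varphi\mu$, and H\"older's inequality give
$$\W_p(\nu)(x+w)^{2/p}\ge c\Bigl(\sum_{j\le i<j+n}\theta_i(x)^p\Bigr)^{2/p}\ge c\,n^{\frac2p-1}\sum_{j\le i<j+n}\theta_i(x)^2.$$
Substituting both bounds in (\ref{start}), we get
$$n^{\frac2p-1}\int_{\frac12B}\sum_{j\le i<j+n}\theta_i^2\,d\mu\le C\int_{2B}\bigl(|Z_j|^2+\widetilde\theta_j^{\,2}+\widetilde\theta_{j+n}^{\,2}\bigr)d\mu.$$
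Integration over all centres $z\in\R^d$ proves the lemma.
\end{proof}

Sum Lemma \ref{oneblock} over $j$ and use (\ref{blocks}). The result is
$$n^{2/p}\,\mathcal E\le Cn\|T\mu\|_2^2+C\mathcal E.$$
Fixing $n$ with $n^{2/p}\ge2C$ completes the proof of Proposition \ref{lower}.

\section{The Riesz transform}

In this section $K(x)=x/|x|^{s+1}$.

\subsection{The proof of Theorem \ref{main} for $s<1$}\label{smalls}
Here symmetrization, in the spirit of Melnikov and Verdera \cite{MV}, replaces the extremal problem. Prat \cite{Pra} (see also \cite{MPV}) proved that if $0<s<1$ and $x,y,z$ are distinct, then
$$K(x-y)\cdot K(x-z)+K(y-x)\cdot K(y-z)+K(z-x)\cdot K(z-y)\ge\frac c{L^{2s}},$$
where $L$ is the diameter of $\{x,y,z\}$. Integrate in $y$ and $z$ against $\mu$, using $L\le2\max(|x-y|,|x-z|)$. With $f=R\mu$ and $S=\W_2(\mu)^{1/2}$, we obtain
\begin{equation}\label{sym}
c_1S^2\le|f|^2+2|R^*(f\mu)|,
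\end{equation}
where $R^*(f\mu)(x)=\int K(y-x)\cdot f(y)\,d\mu(y)$.

Fix $\lambda>0$, and put $G=\{S\le2\lambda\}$ and $\nu=\chi_G\mu$. Then $\nu$ is $C\lambda$-nice, and $\|R\|_\nu\le C\lambda$ by (CZ3). So (CZ2) shows that, for bounded vector fields $g$ and $r\in(1,\infty)$,
\begin{equation}\label{two}
\nu\{|R^*(g\mu)|>t\}\le\frac{C\lambda}t\|g\|_1,\qquad\|R^*(g\nu)\|_{L^r(\nu)}\le C\lambda\|g\|_{L^r(\nu)}.
\end{equation}
Let $\eps\in(0,1)$ satisfy $\eps^2\le c_1/2$. By (\ref{sym}), at each point of $E_\lambda=\{\lambda<S\le2\lambda\}$ either $|f|>\eps\lambda$ or $|R^*(f\mu)|>c_1\lambda^2/4$.

The first bound in (\ref{two}) now gives $\mu(E_\lambda)\le C\|f\|_1/\lambda$. Summing over the levels $2^k\lambda$, $k\ge0$, proves (\ref{weak}).

Next let $1<q<r<\infty$. Split $f$ into its restrictions to $\{|f|>\eps\lambda\}$, to $\{|f|\le\eps\lambda\}\setminus G$, and to $\{|f|\le\eps\lambda\}\cap G$. Apply the first bound in (\ref{two}) to the first two pieces, and the second bound to the third. This gives
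$$\mu(E_\lambda)\le\frac C{\eps\lambda}\int_{|f|>\eps\lambda}|f|\,d\mu+C\eps\,\mu\{S>2\lambda\}+\frac C{\lambda^r}\int_{|f|\le\eps\lambda}|f|^r\,d\mu.$$
Integrating against $\lambda^{q-1}d\lambda$, we find that $\|S\|_q^q\le C(\eps)\|f\|_q^q+C\eps\|S\|_q^q$. For small $\eps$ this is the second inequality in (\ref{strong}). The first is again supplied by Appendix \ref{upper}.

\subsection{The range of $q$ is optimal}\label{sharp}
Let $d\ge2$ and $s\in(d-1,d)$, and put $b=\frac{s-d+1}2\in(0,\frac12)$. Up to a constant factor, $\varrho(x)=(1-|x|^2)^{b-1}$ is the equilibrium density of the unit ball for the kernel $|x|^{1-s}$, and its potential is constant in that ball \cite[Chapter II]{Lan}. So its Riesz transform vanishes there.

For small $\eps>0$, let $\mu_\eps\in\B$ have density $\varrho\,\chi_{B(0,1-\eps)}$. If $|x|=1-t$ with $t\ge\eps$, then
\begin{align*}
|R\mu_\eps(x)|&\le\int_{1-\eps<|y|<1}\frac{\varrho(y)}{|x-y|^s}\,dy\\
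&\le C\int_0^\eps v^{b-1}(t-v)^{-2b}\,dv\le C\eps^bt^{-2b}.
\end{align*}
Consequently
$$\int|R\mu_\eps|^q\,d\mu_\eps\le C\eps^{bq}\int_\eps^1t^{b(1-2q)-1}\,dt.$$
As $\eps\to0$, this stays bounded if $q=1$ and tends to zero if $0<q<1$.

On the other hand, $\W_2(\mu_\eps)(x)^{1/2}\ge c\,\theta_{\mu_\eps}(x,t)\ge ct^{b-1+d-s}=ct^{-b}$. Thus $\int\W_2(\mu_\eps)^{q/2}d\mu_\eps$ is at least $c\log\frac1\eps$ if $q=1$, and is bounded away from zero if $q<1$. The second inequality in (\ref{strong}) therefore fails for all $q\in(0,1]$.

\appendix

\section{The Wolff potential dominates the transform}\label{upper}

For $q=2$ the next estimate is well known; see \cite[Appendix A]{JN}. Our proof for general $q$ imitates the usual proof of the corresponding martingale inequality.

\begin{prop}
For every kernel, every $q\in(0,\infty)$ and every $\mu\in\B$,
$$\int|T\mu|^q\,d\mu\le C\int\W_2(\mu)^{q/2}\,d\mu.$$
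\end{prop}

\begin{proof}
Assume that $\mu\ne0$, and keep the notation of Section \ref{lowersec}. Put
$$P_j(x)=\int\frac{2^{j/2}\,d\mu(y)}{(2^j+|x-y|)^{s+1/2}},\qquad S_j^2=\sum_{i\ge j}P_i^2,\qquad F_j=\sum_{i\ge j}\Delta_i,$$
and $Y_j=(|F_j|^2+S_j^2)^{1/2}$. Since $P_j\le C\sum_{i\ge j}2^{(j-i)/2}\theta_i$, the function $S=\sup_jS_j$ is at most $C\W_2(\mu)^{1/2}$. Also $M\mu\le CS$.

We have $\theta_i+\theta_{i+1}\le CP_i$, $|\nabla P_i|\le C2^{-i}P_i$, and $P_i\le2^{(i-j)/2}P_j$ for $i\ge j$. Together with (\ref{lip}), these show that if $|x-y|\le2^j$, then $S_j(y)\ge cP_j(x)$ and
\begin{equation}\label{osc}
|F_{j+1}(x)-F_{j+1}(y)|+|S_j(x)-S_j(y)|\le CP_j(x).
\end{equation}

Let $\Psi(\xi,t)=(|\xi|^2+t^2)^{q/2}$. Consider the convex set of all $(\xi,t)$ with $t\ge cP_j(x)$ that lie within distance $CP_j(x)$ of $(F_j(x),S_j(x))$. On this set $|(\xi,t)|$ is comparable to $Y_j(x)$, and so $|\nabla^2\Psi|\le CY_j(x)^{q-2}$.

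Put $g_j=\nabla_\xi\Psi(F_{j+1},S_j)$. Taylor's formula gives
$$\Psi(F_j,S_j)-\Psi(F_{j+1},S_j)\le g_j\cdot\Delta_j+CY_j^{q-2}P_j^2,$$
while the inequality $1-(1-v)^{q/2}\le Cv$, $v\in[0,1]$, gives
$$\Psi(F_{j+1},S_j)-\Psi(F_{j+1},S_{j+1})\le CY_j^{q-2}P_j^2.$$
By the oddness of $K_j$ and (\ref{osc}),
\begin{align*}
\int g_j\cdot\Delta_j\,d\mu&=\frac12\iint K_j(x-y)\cdot[g_j(x)-g_j(y)]\,d\mu(x)d\mu(y)\\
&\le C\int Y_j^{q-2}P_j^2\,d\mu.
\end{align*}
Now $Y_j\to0$ uniformly as $j\to+\infty$, and $F_j\to T\mu$ uniformly as $j\to-\infty$. Summing over $j$, we arrive at
$$\int|T\mu|^q\,d\mu\le C\int\sum_jY_j^{q-2}P_j^2\,d\mu.$$

If $q\le2$, the last sum is at most $\sum_jS_j^{q-2}(S_j^2-S_{j+1}^2)\le\frac2qS^q$, and we are done. If $q>2$, we use $Y_j\le CN\mu+S$. H\"older's inequality and (\ref{cotlar}) then yield
$$\|T\mu\|_q^q\le C\bigl(\|T\mu\|_q+\|S\|_q\bigr)^{q-2}\|S\|_q^2.$$
All the norms are finite, so $\|T\mu\|_q\le C\|S\|_q$.
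\end{proof}

\section{Boundedness on the good set: the proof of Lemma \ref{goodset}}\label{suppress}

We may take $t=1$. The bound on the growth of $\nu$ is clear. The set $G$ is closed and non-empty; put $\Theta(x)=\dist(x,G)$. If $r\ge\Theta(x)$, $r>0$, and $x'\in G$ is nearest to $x$, then $|T_r\mu(x)-T_{2r}\mu(x')|\le CM\mu(x')$. Thus
\begin{equation}\label{above}
\mu(B(x,r))\le(2r)^s\quad\text{and}\quad|T_r\mu(x)|\le C\qquad\text{for }r\ge\Theta(x).
\end{equation}

We remove the scales below $\Theta$ by spreading $\mu$ into $d$ extra dimensions. Let $\omega$ be the image of $d\mu(x)\rho_1(w)dw$ under the map $(x,w)\mapsto(x,\Theta(x)w)\in\R^{2d}$. Let $\widetilde T$ be the operator in $\R^{2d}$ with kernel $\widetilde K(x,v)=K(x)\vartheta(|v|/|x|)$, where $\vartheta$ is smooth, equals $1$ on $[0,3]$, and vanishes on $[4,\infty]$.

The measure $\omega$ is $C$-nice. Indeed, take a ball of radius $r$ whose centre has first coordinate $x$. If $\Theta(x)\le2r$, its measure is at most $\mu(B(x,2r))\le Cr^s$. Otherwise $\Theta\ge\Theta(x)/2$ on $B(x,r)$, and its measure is at most $(2r/\Theta(x))^d(2\Theta(x))^s\le Cr^s$.

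Next we bound $\widetilde T_\delta\omega$ at a point $\widetilde x=(x,\Theta(x)w)$, $|w|<1$. Put $r=\max(\delta,\Theta(x))$, and write the variable of integration as $\widetilde y=(y,\Theta(y)w')$.

If $|x-y|\ge r$, then $\Theta(x)+\Theta(y)\le3|x-y|$, and so $\widetilde K(\widetilde x-\widetilde y)=K(x-y)$. These points contribute exactly $T_r\mu(x)$.

If $|x-y|<r$, we claim that the average over $w'$ of the modulus of the truncated kernel is at most $Cr^{-s}$. This is obvious when $r=\delta$ or $|x-y|\ge r/2$. In the remaining case $\Theta(y)\ge r/2$, and the average of $|\Theta(x)w-\Theta(y)w'|^{-s}$ is at most $C\Theta(y)^{-s}$ because $s<d$.

By (\ref{above}), it follows that $|\widetilde T_\delta\omega(\widetilde x)|\le C$. So $\|\widetilde T\|_\omega\le C$ by (CZ1). The restriction of $\omega$ to $G\times\{0\}$ is a copy of $\nu$, and $\widetilde K(x,0)=K(x)$. Hence $\|T\|_\nu\le C$.

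\begin{thebibliography}{JNRT}

\bibitem[BG]{BG} D. L. Burkholder and R. F. Gundy, \emph{Extrapolation and interpolation of quasi-linear operators on martingales}, Acta Math. \textbf{124} (1970), 249--304.

\bibitem[Dav]{Dav} G. David, \emph{Wavelets and singular integrals on curves and surfaces}, Lecture Notes in Math. 1465, Springer, 1991.

\bibitem[ENV]{ENV} V. Eiderman, F. Nazarov and A. Volberg, \emph{The $s$-Riesz transform of an $s$-dimensional measure in $\R^2$ is unbounded for $1<s<2$}, J. Anal. Math. \textbf{122} (2014), 1--23.

\bibitem[Hed]{Hed} L. I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. \textbf{36} (1972), 505--510.

\bibitem[JN]{JN} B. Jaye and F. Nazarov, \emph{Reflectionless measures for Calder\'on--Zygmund operators II: Wolff potentials and rectifiability}, arXiv:1507.08329.

\bibitem[JNRT]{JNRT} B. Jaye, F. Nazarov, M. C. Reguera and X. Tolsa, \emph{The Riesz transform of codimension smaller than one and the Wolff energy}, Mem. Amer. Math. Soc. \textbf{266} (2020), no. 1293. Numbering as in arXiv:1602.02821.

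\bibitem[JNV]{JNV} B. Jaye, F. Nazarov and A. Volberg, \emph{The fractional Riesz transform and an exponential potential}, arXiv:1204.2135.

\bibitem[Lan]{Lan} N. S. Landkof, \emph{Foundations of modern potential theory}, Springer, 1972.

\bibitem[MPV]{MPV} J. Mateu, L. Prat and J. Verdera, \emph{The capacity associated to signed Riesz kernels, and Wolff potentials}, J. Reine Angew. Math. \textbf{578} (2005), 201--223.

\bibitem[MV]{MV} M. S. Melnikov and J. Verdera, \emph{A geometric proof of the $L^2$ boundedness of the Cauchy integral on Lipschitz graphs}, Internat. Math. Res. Notices 1995, no. 7, 325--331.

\bibitem[NTV1]{NTV1} F. Nazarov, S. Treil and A. Volberg, \emph{Weak type estimates and Cotlar inequalities for Calder\'on--Zygmund operators on nonhomogeneous spaces}, Internat. Math. Res. Notices 1998, no. 9, 463--487.

\bibitem[NTV2]{NTV2} F. Nazarov, S. Treil and A. Volberg, \emph{The $Tb$-theorem on non-homogeneous spaces}, Acta Math. \textbf{190} (2003), 151--239.

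\bibitem[NTV3]{NTV3} F. Nazarov, S. Treil and A. Volberg, \emph{The $Tb$-theorem on non-homogeneous spaces that proves a conjecture of Vitushkin}, arXiv:1401.2479.

\bibitem[OAI]{OAI} OpenAI, \emph{Riesz transforms and uniform rectifiability in higher codimension}, preprint, September 2026, github.com/openai/math.

\bibitem[Pra]{Pra} L. Prat, \emph{Potential theory of signed Riesz kernels: capacity and Hausdorff measure}, Int. Math. Res. Not. 2004, no. 19, 937--981.

\bibitem[RT]{RT} M. C. Reguera and X. Tolsa, \emph{Riesz transforms of non-integer homogeneity on uniformly disconnected sets}, arXiv:1402.3104.

\bibitem[Sur]{Sur} \emph{Analytic and signed Riesz capacities in BMO, Lip$(s)$ and $L^\infty$ spaces}, arXiv:2612.49333.

\bibitem[Tol]{Tol} X. Tolsa, \emph{Analytic capacity, the Cauchy transform, and non-homogeneous Calder\'on--Zygmund theory}, Progress in Mathematics 307, Birkh\"auser, 2014.

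\end{thebibliography}

\end{document}
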